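\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assertion*}{Assertion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dihedral angle comparison for the full spectrum]{Dihedral angle comparison for the full spectrum of non-obtuse polyhedral domains}
\author{Claude}
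\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge1$, and let $\Omega,\Omega'\subset S^n$ be polyhedral domains whose dihedral angles satisfy $\theta_{ij}\le\theta'_{ij}\le\pi/2$. We prove two assertions.

\noindent $\mathbf{(T_n)}$: There is a $1$-Lipschitz homeomorphism from $\Omega'$ onto $\Omega$ which preserves the faces and the normalized volume.

\noindent $\mathbf{(E_n)}$: Every Neumann, Dirichlet or mixed eigenvalue of $\Omega$ is at least the corresponding eigenvalue of $\Omega'$. If $\Omega$ is an irreducible simplex, equality for one positive eigenvalue forces the domains to be congruent.

For $n\ge2$ the bound $\pi/2$ is optimal. The sharp estimate $\mu_1\ge 2(n+1)$ of Edelen and Li for non-obtuse simplices is the case of the first Neumann eigenvalue and a right-angled $\Omega'$.
\end{abstract}

\maketitle

\section{Introduction}

We show that every Laplace eigenvalue of a non-obtuse spherical polyhedral domain is a monotone function of each dihedral angle. These eigenvalues determine the behavior of harmonic functions at the vertex of a polyhedral cone, and a bound for the first of them underlies the $C^2$ regularity theorem of Edelen--Li \cite{EL}. Let us first fix the class of domains.

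\begin{definition}
Let $\nu_1,\dots,\nu_m\in\R^{n+1}$ be linearly independent unit vectors, and set
\[
C=\{x\in\R^{n+1}: x\cdot\nu_i\ge0 \text{ for all } i\},\qquad \Omega=C\cap S^n .
\]
The \emph{facet} $F_i$ of $C$ or $\Omega$ is the subset where $x\cdot\nu_i=0$. The \emph{dihedral angles} are given by $\cos\theta_{ij}=-\nu_i\cdot\nu_j$, $i\ne j$. We call $\Omega$ \emph{non-obtuse} if all $\theta_{ij}\le\pi/2$, and a \emph{simplex} if $m=n+1$. The \emph{diagram} of $\Omega$ is the graph on $\{1,\dots,m\}$ in which $i,j$ are adjacent when $\theta_{ij}\neq\pi/2$. A simplex is \emph{irreducible} if its diagram is connected. For two domains in $S^n$ with the same number of facets, we write
\[
\Omega\preceq\Omega'\quad\text{if}\quad \theta_{ij}\le\theta'_{ij}\le\frac\pi2\ \text{ for all } i\ne j .
\]
\end{definition}

By a theorem of Coxeter, the facet normals of any non-obtuse convex spherical polyhedron are linearly independent (see \cite{Coxeter}, \cite[Chapter 6]{AVS}). So the non-obtuse domains here are those of \cite{EL}.

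For $I\subset\{1,\dots,m\}$, let $\mu^I_0\le\mu^I_1\le\cdots$ be the eigenvalues of $-\Delta$ on $\Omega$, with the Dirichlet condition on $F_i$ for $i\in I$ and the Neumann condition on the other facets. We write $\mu_k=\mu_k^{\emptyset}$ for the Neumann eigenvalues. The homogeneous Neumann harmonic functions on $C$ of locally finite energy have degrees $\gamma_k\ge0$, where
\[
\gamma_k(\gamma_k+n-1)=\mu_k .
\]
Convexity alone gives $\gamma_1\ge1$ \cite{Escobar,Mazya}. For non-obtuse $\Omega$, Edelen--Li \cite{EL} proved an assertion they call $(P_n)$: the only possible exponents in $[0,2]$ are $0,1,2$, and they come from polynomials. They also showed that $(P_n)$ implies a $C^{2,\beta}$ estimate $(Q_{n+1})$ for the Neumann problem in $C$. For a simplex, $(P_n)$ gives
\begin{equation}\label{eq:EL}
\mu_1(\Omega)\ge 2(n+1).
\end{equation}
For triangles, \eqref{eq:EL} also follows from a diameter estimate of Seto--Wei--Xia \cite{SWX}, who moreover prove that $\mu_1$ is monotone along a family of isosceles triangles.

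The right side of \eqref{eq:EL} is $\mu_1$ of the simplex with all angles equal to $\pi/2$. One may therefore ask whether the comparison persists for higher eigenvalues, and for model simplices with other angles. Schl\"afli's formula says that volume increases with the dihedral angles, so Weyl's law gives a positive answer for large $k$. For fixed $k$, neither domain monotonicity, which fails for the Neumann problem, nor the Bochner argument of \cite{EL}, which is tied to the threshold $\gamma=2$, is available.

E.~Milman \cite{Milman} observed that a measure-preserving contraction compares all eigenvalues at once. Motivated by Caffarelli's theorem \cite{Caffarelli}, he conjectured that every metric on $S^n$ with $\Ric\ge n-1$ is the image of the round metric under such a map. In dimension two, Lin--Wang--Xu \cite{LWX} recently proved the spectral comparison, and Aryan--Han--Zhu \cite{AHZ} constructed the contraction by inverse mean curvature flow. Both statements fail in higher dimensions \cite{Aryan,LWX}. In that problem the model is always the round sphere. Here we find contractions in all dimensions, between any two comparable non-obtuse domains.

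\begin{assertion*}[$T_n$]
Let $\Omega\preceq\Omega'$ in $S^n$. There is a bi-Lipschitz homeomorphism $\Phi:\Omega'\to\Omega$ with $\Phi(F_i')=F_i$ for all $i$, such that
\[
d(\Phi(p),\Phi(q))\le d(p,q),\qquad \frac{|\Phi(A)|}{|\Omega|}=\frac{|A|}{|\Omega'|}
\]
for all $p,q\in\Omega'$ and all Borel sets $A\subset\Omega'$. If $\Omega$ is an irreducible simplex and some $\theta_{ij}<\theta'_{ij}$, then $\Phi$ can be chosen with Lipschitz constant less than $1$ on a nonempty open set.
\end{assertion*}

\begin{assertion*}[$E_n$]
Let $\Omega\preceq\Omega'$ in $S^n$. For every $I$ and every $k\ge0$,
\begin{equation}\label{eq:main}
\mu_k^I(\Omega')\le\mu_k^I(\Omega)\le\Big(\frac{|\Omega'|}{|\Omega|}\Big)^2\mu_k^I(\Omega').
\end{equation}
If $\Omega$ is an irreducible simplex and $\mu_k^I(\Omega)=\mu_k^I(\Omega')>0$ for some $I$ and $k$, then $\theta_{ij}=\theta'_{ij}$ for all $i\neq j$.
\end{assertion*}

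\begin{theorem}\label{thm:main}
Assertions $(T_n)$ and $(E_n)$ are true for all $n\ge1$. For each $n\ge2$, the inequality $\mu_1(\Omega')\le\mu_1(\Omega)$ becomes false if $\pi/2$ is replaced by any larger number in the definition of $\preceq$.
\end{theorem}

When $\Omega'$ is the chamber of a reflection group, its spectrum is known (cf.\ B\'erard--Besson \cite{BB}). This gives explicit optimal bounds.

\begin{cor}\label{cor:coxeter}
Let $W$ be a finite reflection group of rank $n+1$, with Coxeter matrix $(m_{ij})$ and degrees $2=d_0\le d_1\le\dots\le d_n$. Let $\Omega\subset S^n$ be a simplex with $\theta_{ij}\le\pi/m_{ij}$ for all $i\ne j$. Then for every $\gamma>0$,
\[
\#\{k\ge0:\gamma_k(\Omega)<\gamma\}\le\#\{a\in\Z_{\ge0}^n: a_1d_1+\dots+a_nd_n<\gamma\}.
\]
In particular $\mu_1(\Omega)\ge d_1(d_1+n-1)$. If $W$ is irreducible, equality in the last bound holds only for the chamber of $W$.
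\end{cor}

Taking $W=\Z_2^{n+1}$, a non-obtuse simplex has at most $\binom{n+j-1}{n}$ Neumann eigenvalues below $2j(2j+n-1)$, for each integer $j\ge1$. The case $j=1$ is \eqref{eq:EL}, and the case $j=2$ reads $\mu_{n+1}\ge4(n+3)$. Taking $W$ of type $H_3$, a triangle with angles at most $\frac\pi2,\frac\pi3,\frac\pi5$ has $\mu_1\ge42$.

The equality statement in $(E_n)$ recovers all of $(P_n)$, together with the multiplicities.

\begin{cor}\label{cor:Pn}
Let $\Omega\subset S^n$ be non-obtuse with $n+1-l$ facets, and suppose that its diagram has $c$ components. Its nonzero Neumann eigenvalues in $[0,2(n+1)]$ are $n$, with multiplicity $l$, and $2(n+1)$, with multiplicity $c-1+l(l+1)/2$. The eigenfunctions are restrictions of linear and quadratic polynomials, respectively.
\end{cor}

We use no result of \cite{EL}. Their estimate $(Q_{n+1})$ follows from Corollary \ref{cor:Pn} through their implication $(P_n)\Rightarrow(Q_{n+1})$, which we do not revisit.

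\subsection{Proof strategies}
We open the angles continuously and obtain $\Phi^{-1}$ as the flow of a vector field. In linear coordinates, opening the angles changes the flat metric $g$ of $C$ at a rate $-h_0$, where $h_0$ is a constant tensor. We need a vector field $X$, tangent to the faces, such that $\cL_Xg-h_0$ is nonnegative, has constant trace, and vanishes in the radial direction.

On the double of $C$, the linearized curvature of $h_0$ is formally a nonnegative measure carried by the faces of codimension two. We smooth $h_0$ by the heat flow, and show that the linearized curvature $R$ stays nonnegative. The tensor we want is the integral of $R(x,\cdot,x,\cdot)$ along rays, and its trace is constant by a soliton identity. The construction is a linear analogue of the expanding Ricci solitons that come out of cones with nonnegative curvature operator \cite{SS,Deruelle}. The use of a heat flow to build contractions goes back to Kim--Milman \cite{KM}, who evolve the density.

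The analytic point is that the heat flow commutes with the linearized curvature operator, in spite of the singularities of the double. This is where the angles must be non-obtuse. Similar angle conditions govern the essential self-adjointness of twisted Dirac operators in the work of Weiss \cite{Weiss} and Wang--Xie--Yu \cite{WXY}.

\subsection{The use of AI}
This article, including its proofs, was produced by an AI system.

\section{The heat flow on the doubled cone}\label{sec:heat}

Let $N\ge2$ and let $C\subset\R^N$ be the cone over a non-obtuse simplex. Let $\overline M$ consist of two copies of $C$, the \emph{sheets}, glued along their boundaries. Let $\cS$ be the union of the faces of codimension at least two. Reflection in the facets makes $M=\overline M\setminus\cS$ a smooth, connected, flat manifold. The position vector field $x$ is smooth on $M$, and $\nabla x=\mathrm{Id}$.

Near a point of an open face of codimension $k\ge2$, the space $\overline M$ is the product of a doubled $k$-dimensional cone with $\R^{N-k}$. There we write points as $(z,y)$ and set $r=|z|$.

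A measurable tensor $\omega$ on $M$ is \emph{tempered} if $|\omega|$ is bounded by a polynomial in $|x|$. In particular, it is locally bounded up to $\cS$. A \emph{double form} is a section of $\Lambda^*T^*M\otimes\Lambda^*T^*M$. Let $\sigma(\xi)$ be exterior or interior multiplication by $\xi$ in one of the two factors, and put
\[
\cD=\sum_a\sigma(e_a)\nabla_{e_a},
\]
where $\{e_a\}$ is an orthonormal frame. There are four such operators. They include the exterior derivatives $d,d'$ in the two factors, and the divergence $\Div$ in the first factor. Since $M$ is flat, $\Delta=d\Div+\Div d$.

Let $P_t=e^{t\Delta}$ be the semigroup of the Friedrichs extension of $\Delta$, acting on tensors. As recalled below, it extends to tempered tensors. The goal of this section is the following result.

\begin{theorem}\label{thm:commute}
Let $\omega$ be a tempered double form and $t>0$.
\begin{enumerate}
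\item[(a)] If $\omega$ is locally Lipschitz on $M$ and $\cD\omega$ is tempered, then $\cD P_t\omega=P_t\cD\omega$.
\item[(b)] In general, $2t\,\cD P_t\omega+\sigma(x)P_t\omega=P_t(\sigma(x)\omega)$.
\item[(c)] Any product of the four operators $\cD$, applied to $P_t\omega$, is tempered.
\end{enumerate}
\end{theorem}

We use three standard facts.

(i) Since $\cS$ has codimension two, there are logarithmic cutoffs $0\le\chi_\eps\le1$ which vanish near $\cS$, converge to $1$ on $M$, and satisfy $\nabla\chi_\eps\to0$ in $L^2$ on bounded sets. Suppose that $u$ is a smooth tensor and that $u,\Delta u$ are bounded near $p\in\cS$. Caccioppoli's inequality with these cutoffs gives $\nabla u\in L^2$ near $p$. The identity $\frac12\Delta|u|^2=|\nabla u|^2+\langle u,\Delta u\rangle$ then holds weakly across $\cS$. If $\Delta u=\lambda u$ with $\lambda\ge0$, so does Kato's inequality $\Delta|u|\ge0$.

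(ii) The space $\overline M$ is bi-Lipschitz to $\R^N$, and $C_c^\infty(M)$ is dense in $W^{1,2}(\overline M)$ by (i). So the theory of uniformly elliptic operators applies \cite{SC}. The scalar heat kernel has a Gaussian upper bound, $P_t1=1$, and a nonnegative weak subsolution $v\in W^{1,2}(B_{2\rho})$ satisfies
\begin{equation}\label{eq:moser}
\sup_{B_\rho}v\le c\rho^{-N}\int_{B_{2\rho}}v .
\end{equation}

(iii) By (ii), Brownian motion on $M$ has infinite lifetime. The value $P_t\omega(x)$ is the expectation of $\omega$ at the endpoint of a Brownian path from $x$, parallel transported back to $x$ \cite[Appendix B]{DT}. Hence $|P_t\omega|\le P_t|\omega|$, and $P_t$ preserves nonnegativity of symmetric bilinear forms. Also, bounded solutions of the heat equation are determined by their initial values. The same formula defines $P_t\omega$ for tempered $\omega$, and gives a smooth tempered solution of the heat equation. If $\omega_j\to\omega$ almost everywhere with a common polynomial bound, then $P_t\omega_j\to P_t\omega$ in $C^\infty_{\mathrm{loc}}(M)$.

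We begin with a weighted energy bound.

\begin{lemma}\label{lem:energy}
Let $p$ lie in an open face of codimension $k\ge2$. If $u$ is a smooth tensor on $M$ and $u,\Delta u$ are bounded near $p$, then $r^{2-k}|\nabla u|^2$ is integrable near $p$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cutoff depending only on the distance to $p$, and put $\varphi=\zeta\,(r^2+\eps^2)^{1-k/2}$. The second factor is superharmonic, so $\Delta\varphi\le cr^{1-k}$ uniformly in $\eps$. As a function of $(r,y)$, $\varphi$ satisfies the Neumann condition on each sheet. By (i),
\[
2\int\varphi|\nabla u|^2\le\int|u|^2\Delta\varphi+c\int\varphi .
\]
Since $r^{1-k}$ is locally integrable, the right side stays bounded above as $\eps\to0$.
\end{proof}

The next lemma is where the angle hypothesis enters.

\begin{lemma}\label{lem:bounded}
Let $u$ be a smooth bounded double form on $M$ which solves $\Delta u=\lambda u$ near $\cS$, where $\lambda\ge0$. Then $\cD u$ is bounded near each point $p\in\cS$.
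\end{lemma}

\begin{proof}
We induct on the codimension $k$ of the open face containing $p$. All estimates take place in a small neighborhood of $p$.

\emph{The case $k=2$.} The difference quotients of $u$ in $y$ are bounded solutions of the same equation, and they are uniformly bounded in $L^2$ by (i). By \eqref{eq:moser}, $\del_yu$ is bounded. Repeating this argument bounds $\del_y^2u$. Hence $\Delta_zu=\lambda u-\Delta_yu$ is bounded.

Let $\theta\le\pi/2$ be the dihedral angle at $p$. Write $z=re^{i\phi}$, and lift $u$ from $\phi\in\R/2\theta\Z$ to $\phi\in\R$. Expand $u$ in the parallel basis of double forms built from $dz$, $d\bar z$ and the $dy_a$. The \emph{weight} of a basis element is its number of factors $dz$ minus its number of factors $d\bar z$. It is an integer $j$ with $|j|\le2$, and the corresponding coefficient $f$ satisfies
\[
f(r,\phi+2\theta,y)=e^{-2ij\theta}f(r,\phi,y).
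\]
We have $\cD=\sigma(dz)\del_z+\sigma(d\bar z)\del_{\bar z}+\sum_a\sigma(dy_a)\del_{y_a}$. The map $\sigma(dz)$ raises the weight by one, so it annihilates weight $2$. Likewise $\sigma(d\bar z)$ annihilates weight $-2$. By complex conjugation, it therefore suffices to bound $\psi=\del_zf$ when $-2\le j\le1$.

The function $\psi$ has a Fourier expansion
\[
\psi=\sum_\kappa\psi_\kappa(r,y)e^{i\kappa\phi},\qquad \kappa\in\frac\pi\theta\Z-(j+1).
\]
Since $\pi/\theta\ge2$, the interval $(j,j+1)$ contains no integer multiple of $\pi/\theta$. Thus \emph{no frequency $\kappa$ lies in $(-1,0)$}. The equation $\del_{\bar z}\psi=\frac14\Delta_zf$ reads
\[
\del_r(r^{-\kappa}\psi_\kappa)=r^{-\kappa}\Theta_\kappa,\qquad \Theta=\tfrac12e^{-i\phi}\Delta_zf,
\]
and $\Theta$ is bounded. If $\kappa\ge0$, we integrate inward from a fixed radius $r_0$. If $\kappa\le-1$, then
\[
\psi_\kappa=c_\kappa(y)r^\kappa+\int_0^r(\rho/r)^{-\kappa}\Theta_\kappa(\rho,y)\,d\rho,
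\]
and $c_\kappa=0$ because $\psi\in L^2$ while $r^\kappa\notin L^2(r\,dr)$. In both cases, for $r<r_0$,
\[
|\psi_\kappa(r,y)|\le|\psi_\kappa(r_0,y)|+\int_0^{r_0}|\Theta_\kappa(\rho,y)|\,d\rho .
\]
By Parseval's identity and Minkowski's inequality, $\int_0^{2\theta}|\psi|^2d\phi$ is bounded uniformly in $(r,y)$. Since $|\psi|$ is subharmonic, the mean value inequality on balls of radius comparable to $r$ bounds $\psi$.

\emph{The case $k\ge3$.} Put $v=|\cD u|$. By the inductive hypothesis and (i), $v$ is a locally bounded $W^{1,2}_{\mathrm{loc}}$ subsolution on $\{r>0\}\subset\overline M$. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:tube}
\int_{\{r<\eps\}}v\le\Big(\int_{\{r<\eps\}}r^{2-k}v^2\Big)^{1/2}\Big(\int_{\{r<\eps\}}r^{k-2}\Big)^{1/2}=o(\eps^{k-1})=o(\eps^2).
\end{equation}
Fix a small $\rho_0$. Take $q=(0,y)$ near $p$ and $\rho<\rho_0$. The space is a cone about $q$, so there is a radial $C^{1,1}$ function $\varphi\ge0$, vanishing outside $B_{\rho_0}(q)$, with
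\[
\Delta\varphi=\frac{1_{B_{\rho_0}(q)}}{|B_{\rho_0}(q)|}-\frac{1_{B_\rho(q)}}{|B_\rho(q)|}.
\]
Let $\chi\ge0$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Then $\int v\,\Delta(\chi(r/\eps)\varphi)\ge0$. By \eqref{eq:tube}, the terms containing derivatives of $\chi$ tend to zero with $\eps$. So the mean of $v$ over $B_\rho(q)$ is at most its mean over $B_{\rho_0}(q)$, which is bounded independently of $q$. Finally, for $x=(z,y)$ with $r=|z|>0$ small, apply \eqref{eq:moser} in $B_{r/2}(x)\subset B_{2r}(q)$. This bounds $v(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commute}]
First let $\omega\in C_c^\infty(M)$. For $\lambda>0$, the double form $u=(\lambda-\Delta)^{-1}\omega$ lies in $W^{1,2}\cap L^\infty$. Then $w=\cD u\in L^2$ solves $(\lambda-\Delta)w=\cD\omega$ on $M$, and it is locally bounded up to $\cS$ by Lemma \ref{lem:bounded}. Using Caccioppoli's inequality, the cutoffs $\chi_\eps$, and cutoffs at infinity, we find that $w$ lies in the $W^{1,2}$ closure of $C_c^\infty(M)$. Hence
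\[
\cD(\lambda-\Delta)^{-1}\omega=(\lambda-\Delta)^{-1}\cD\omega .
\]
Pairing with a test form and using uniqueness of the Laplace transform gives (a) for this $\omega$.

Next, $\Delta(\sigma(x)u)=\sigma(x)\Delta u+2\cD u$ for any smooth $u$. So the left side of (b) solves the heat equation with initial value $\sigma(x)\omega$. It is bounded on finite time intervals, by (a) and the Gaussian bound. This proves (b) for $\omega\in C_c^\infty(M)$. The general case of (b) follows from the convergence statement in (iii).

By mollification, (a) holds for Lipschitz double forms with compact support in $M$. For general $\omega$, apply it to $\zeta\omega$, where $\zeta$ is $\chi_\eps$ times a cutoff at infinity. The error term is bounded by $P_t(|\nabla\zeta||\omega|)$. By (i) and the Gaussian bound, it tends to zero as the two cutoffs are removed in turn. This proves (a).

Finally, $\cD P_{t/2}\omega$ is tempered by (b), and then $\cD P_t\omega=P_{t/2}(\cD P_{t/2}\omega)$ by (a). Iterating gives (c).
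\end{proof}

\section{The assertion $(T_n)$}\label{sec:T}

We keep the notation of Section \ref{sec:heat}, and write $g$ for the flat metric. Let $v_1,\dots,v_N$ be the basis dual to $\nu_1,\dots,\nu_N$, and let $\ell_i=x\cdot v_i$. Let $G=(\nu_i\cdot\nu_j)$ be the Gram matrix. From now on $y_i=x\cdot\nu_i$. In these coordinates $C$ is the orthant $Q=[0,\infty)^N$, the metric $g$ has matrix $G^{-1}$, and $\ell=G^{-1}y$.

Fix a symmetric matrix $b$ with nonnegative entries and zero diagonal, and put
\begin{equation}\label{eq:h0}
h_0=\sum_{i,j}b_{ij}\,d\ell_i\otimes d\ell_j .
\end{equation}
This tensor has matrix $G^{-1}bG^{-1}$. So if $G$ varies with velocity $b$, then $g$ varies with velocity $-h_0$.

A continuous vector field $X$ on $C$ is \emph{tangential} if $X\cdot\nu_i=0$ on $F_i$ for every $i$. We call $X$ \emph{admissible} if it is tangential and $1$-homogeneous, and if the distribution $H=\cL_Xg-h_0$ is a bounded tensor on $\mathring C$ with
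\begin{equation}\label{eq:admissible}
H\ge0,\qquad H(x,\cdot)=0,\qquad \tr H\ \text{constant}.
\end{equation}
Here $(\cL_Xg)_{ij}=\nabla_iX_j+\nabla_jX_i$. We first prove the infinitesimal form of $(T_n)$.

\begin{theorem}\label{thm:field}
There is an admissible vector field for which $H$ is continuous on $\mathring C$. If the diagram is connected and $b\ne0$, it can be chosen so that, in addition, $H$ is positive definite on $x^\perp$ at every $x\in\mathring C$.
\end{theorem}

We will need Korn's inequality in the following form. A tangential Killing field $Ax+a$ vanishes, because tangency to $F_i$ forces $a\cdot\nu_i=0$ and $A\nu_i\in\R\nu_i$, and $A$ is skew. Korn's inequality on a bounded convex domain (see \cite{AD}) and the usual compactness argument therefore give
\begin{equation}\label{eq:korn}
\|X\|_{W^{1,p}(C\cap B_\rho)}\le c\,\|\cL_Xg\|_{L^p(C\cap B_\rho)},\qquad N<p<\infty,
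\end{equation}
with $c=c(C,p,\rho)$. This holds for all bounded fields which are continuous and tangential away from $\cS$.

\subsection{The linearized soliton}
Define $\ell_i$ and $h_0$ on both sheets by the same formulas. Then $\ell_i$ is Lipschitz on $M$, and $h_0$ is bounded. Both are \emph{even}, that is, invariant under the isometry which exchanges the sheets. All tensors constructed from them below are even too. A continuous even vector field on $M$ is tangent to the open facets.

For a symmetric $2$-tensor $h$, set $R(h)=-dd'h$. In a local parallel orthonormal frame,
\[
R(h)_{aicj}=\nabla_a\nabla_jh_{ic}+\nabla_i\nabla_ch_{aj}-\nabla_a\nabla_ch_{ij}-\nabla_i\nabla_jh_{ac}.
\]
This is twice the linearized curvature tensor, and we view it as a symmetric bilinear form on $\Lambda^2$. Repeated frame indices are summed. We now fix
\[
h=P_{1/2}h_0,\qquad R=R(h),\qquad \Ric_{ac}=R_{aici},\qquad S=\Ric_{aa}.
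\]
By Theorem \ref{thm:commute}(c), the tensors $d'h$, $\Delta h$, $S$ and $\Delta S$ are tempered. Also $|h|\le\sup|h_0|$.

\begin{lemma}\label{lem:positive}
$R\ge0$ on $M$.
\end{lemma}

\begin{proof}
Let $f_i=P_\eps\ell_i$. By Theorem \ref{thm:commute}, $df_i=P_\eps d\ell_i$ is bounded and $\nabla^2f_i$ is tempered. We claim that $\nabla^2f_i\ge0$.

Let $\eta\in C_c^\infty(M)$ be a nonnegative symmetric $2$-tensor, and put $\Xi=P_\eps\eta\ge0$. Both $\Xi$ and $\Div\Xi=P_\eps\Div\eta$ are bounded with Gaussian decay. The gradient of $\ell_i$ is parallel on each sheet. Across $F_k$ it jumps by $2(v_i\cdot\nu_k)\nu_k=2\delta_{ik}\nu_k$. The divergence theorem on the two sheets gives
\[
\int_M\langle\nabla^2f_i,\eta\rangle=-\int_M\langle P_\eps d\ell_i,\Div\eta\rangle=-\int_M\langle d\ell_i,\Div\Xi\rangle=2\int_{F_i}\Xi(\nu_i,\nu_i)\ge0 .
\]
This proves the claim.

For smooth functions $f,w$, with subscripts denoting derivatives, we compute
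\begin{align*}
d'(df\otimes dw)_{icj}&=f_{ic}w_j-f_{ij}w_c,\\
-dd'(df\otimes dw)_{aicj}&=f_{ac}w_{ij}+f_{ij}w_{ac}-f_{aj}w_{ic}-f_{ic}w_{aj}.
\end{align*}
The last expression is bilinear in the two Hessians. It equals $(\xi\wedge\zeta)\otimes(\xi\wedge\zeta)$ when they are $\xi\otimes\xi$ and $\zeta\otimes\zeta$. So it is nonnegative whenever both Hessians are.

Now put $h_\eps=\sum b_{ij}\,df_i\otimes df_j$. The formulas above show that $d'h_\eps$ and $R(h_\eps)$ are tempered. Since $b_{ij}\ge0$, they also show that $R(h_\eps)\ge0$. Two applications of Theorem \ref{thm:commute}(a) give
\[
R(P_{1/2}h_\eps)=P_{1/2}R(h_\eps)\ge0 .
\]
As $\eps\to0$, we have $h_\eps\to h_0$ boundedly on the open sheets. Hence $P_{1/2}h_\eps\to h$ in $C^\infty_{\mathrm{loc}}(M)$, and the lemma follows.
\end{proof}

Write $\cE=\nabla_x$. For a tensor $\omega$ and $\rho>0$, write $\omega^\rho(x)=\omega(\rho x)$, where tangent spaces along a ray are identified by parallel transport. Then $(\cE\omega)^\rho=\rho\,\del_\rho\omega^\rho$. Since $h_0^\rho=h_0$, scaling gives
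\begin{equation}\label{eq:scaling}
h^\rho=P_{1/(2\rho^2)}h_0,\qquad\text{and hence}\qquad \Delta h+\cE h=0 .
\end{equation}
Define
\[
K_{ij}=R_{aicj}x_ax_c,\qquad Y_i=x_ax_c\big(\nabla_ah_{ci}-\tfrac12\nabla_ih_{ac}\big).
\]
By Lemma \ref{lem:positive}, $K\ge0$. Clearly $K(x,\cdot)=0$.

\begin{lemma}\label{lem:identities}
The vector field $Y$ is tempered, and
\begin{align}
\tr K&=-\tfrac12\cE S,\label{eq:trace}\\
K&=\cL_Yg-\cE(\cE+1)h.\label{eq:gauge}
\end{align}
\end{lemma}

\begin{proof}
The function $q=\sum b_{ij}\ell_i\ell_j$ is locally Lipschitz, and $h_0(x,\cdot)=\frac12dq$. By parts (b) and (a) of Theorem \ref{thm:commute},
\begin{equation}\label{eq:closed}
(\nabla_i+x_i)h_{ij}=\tfrac12\nabla_jP_{1/2}q .
\end{equation}
Let $T=d'h$, so that $T_{icj}=\nabla_ch_{ij}-\nabla_jh_{ic}$. Take the exterior derivative of \eqref{eq:closed}, using the symmetry of $h$, and differentiate the second equation in \eqref{eq:scaling}. This gives
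\[
(\nabla_i+x_i)T_{icj}=0,\qquad(\Delta+\cE+1)T=0 .
\]
Since $R_{aicj}=\nabla_iT_{acj}-\nabla_aT_{icj}$, we obtain
\[
(\nabla_a+x_a)R_{aicj}=\nabla_i\big((\nabla_a+x_a)T_{acj}\big)-(\Delta+\cE+1)T_{icj}=0 .
\]
Contract $i$ with $j$ and use the Bianchi identity $\nabla_a\Ric_{ac}=\frac12\nabla_cS$. We get $\Ric(x,\cdot)=-\frac12dS$, which is the linear version of Hamilton's identity for gradient solitons \cite{Hamilton}. As $\tr K=\Ric(x,x)$, this proves \eqref{eq:trace}.

Next, direct differentiation gives
\[
\nabla_jY_i=x_c(\nabla_jh_{ci}+\nabla_ch_{ij}-\nabla_ih_{cj})+x_ax_c\big(\nabla_j\nabla_ah_{ci}-\tfrac12\nabla_i\nabla_jh_{ac}\big).
\]
Symmetrize, and use $x_ax_c\nabla_a\nabla_c=\cE(\cE-1)$. The result is $\cL_Yg=2\cE h+K+\cE(\cE-1)h$, which is \eqref{eq:gauge}. Finally, $2Y_i=-x_c\Delta h_{ci}+x_ax_cT_{cai}$ by \eqref{eq:scaling}, so $Y$ is tempered.
\end{proof}

The strict inequalities will come from the following alternative. The algebraic part of its proof is a special case of Steinberg's theorem that exterior powers of an irreducible reflection representation are irreducible.

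\begin{lemma}\label{lem:strict}
If the diagram is connected, then either $R\equiv0$ or $R$ is positive definite everywhere on $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling}, $(\Delta+\cE)R=-2R\le0$. Apply the strong maximum principle to $R(U,U)$ for locally parallel $2$-vectors $U$. It shows that $\ker R$ is a parallel subbundle of $\Lambda^2$. On one sheet it is therefore a fixed subspace $V\subset\Lambda^2\R^N$. Since $R$ is even, $V$ is invariant under the reflection $\tau_i$ in each facet $F_i$.

The map $\pi_i=(1-\tau_i)/2$ is the orthogonal projection onto $\nu_i\wedge\R^N$. For $i\ne j$, the powers of $\pi_i\pi_j$ converge to the orthogonal projection onto the intersection of the two ranges, which is $\R\,\nu_i\wedge\nu_j$. So each $\nu_i\wedge\nu_j$ lies in $V$ or in $V^\perp$. If $j,k$ are adjacent and $i\ne j,k$, then
\[
\langle\nu_i\wedge\nu_j,\nu_i\wedge\nu_k\rangle=G_{jk}-G_{ij}G_{ik}\le G_{jk}<0,
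\]
so these two $2$-vectors lie in the same one of $V$, $V^\perp$. In a connected graph, any unordered pair of vertices can be turned into any other by repeatedly moving one of its elements to an adjacent vertex outside the pair. Hence $V=0$ or $V=\Lambda^2\R^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
We first find the limits of $h^\rho$ and $S^\rho$. The tensor $h_0$ is parallel on $\mathring C$. So by \eqref{eq:scaling}, $h^\rho\to h_0$ in $C^\infty_{\mathrm{loc}}(\mathring C)$ as $\rho\to\infty$. In particular $R^\rho=\rho^{-2}R(h^\rho)\to0$, and $S^\rho\to0$ on $\mathring C$.

For the other end, let $\omega$ be $h$ or $S$. Lemma \ref{lem:energy} at the vertex gives, for each fixed $a>0$,
\[
\int_{B_a}|\nabla\omega^\rho|^2=\rho^{2-N}\int_{B_{a\rho}}|\nabla\omega|^2\le a^{N-2}\int_{B_{a\rho}}|x|^{2-N}|\nabla\omega|^2\to0\qquad\text{as }\rho\to0 .
\]
Moreover, $\omega^\rho$ and $\Delta\omega^\rho$ are uniformly bounded on $B_a$ for $\rho\le1$. So every sequence $\rho\to0$ has a subsequence along which $\omega^\rho$ converges, locally uniformly on $M$, to a parallel tensor. By \eqref{eq:trace}, $S^\rho$ is monotone in $\rho$. Hence $S^\rho$ converges to a constant $S_0$ as $\rho\to0$.

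On $\mathring C$ define
\[
H=\int_0^\infty K^\rho\,\frac{d\rho}\rho .
\]
The integrand is nonnegative, and by \eqref{eq:trace} the integral of its trace equals $S_0/2$ at every point. By Dini's theorem the integral converges locally uniformly. Thus $H$ is bounded, continuous and $0$-homogeneous, and it satisfies \eqref{eq:admissible}.

To find $X$, integrate \eqref{eq:gauge}:
\[
\int_a^{a'}K^\rho\,\frac{d\rho}\rho=\cL_Zg-\Big[\del_\rho(\rho h^\rho)\Big]_{\rho=a}^{\rho=a'},\qquad Z=\int_a^{a'}Y^\rho\,\frac{d\rho}{\rho^2}.
\]
For large $L$, average over $a\in[1/L,2/L]$ and $a'\in[L,2L]$. We obtain
\[
H_L=\cL_{Z_L}g-(2h^{2L}-h^L)+(2h^{2/L}-h^{1/L}).
\]
Here $0\le H_L\le H$ and $H_L\to H$ on $\mathring C$, while $Z_L$ is a smooth, even, tempered vector field on $M$. Since $h$ is bounded, $\cL_{Z_L}g$ is bounded uniformly in $L$. By \eqref{eq:korn}, along a sequence $L\to\infty$ the fields $Z_L$ converge locally uniformly on $C$ to a tangential field $Z_\infty$. Along a further subsequence, $2h^{2/L}-h^{1/L}$ converges to a parallel, even, symmetric tensor $A$ on $M$. Therefore
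\[
H=\cL_{Z_\infty}g-h_0+A=\cL_Xg-h_0,\qquad X=Z_\infty+\tfrac12Ax .
\]
The field $Ax$ is even, so $X$ is tangential. For each $\rho>0$, the field $\rho^{-1}X^\rho-X$ is a tangential Killing field, and so it vanishes. Hence $X$ is admissible.

Finally, suppose that the diagram is connected and $b\ne0$. If $R\equiv0$, then $\cL_Xg=h_0$ is constant, so $X$ is linear. A tangential linear field has the form $y\mapsto Dy$ with $D$ diagonal, and the equation $\cL_Xg=h_0$ becomes $b=GD+DG$. Since $b$ has zero diagonal, $D=0$ and $b=0$, a contradiction. By Lemma \ref{lem:strict}, $R$ is positive definite. Hence $H$ is positive definite on $x^\perp$.
\end{proof}

\subsection{Integrating the vector fields}

\begin{prop}\label{prop:T}
Assertion $(T_n)$ holds for all $n\ge1$.
\end{prop}

\begin{proof}
We construct a bi-Lipschitz bijection $\Psi$ from the cone over $\Omega$ to the cone over $\Omega'$. It will be $1$-homogeneous, preserve $|x|$ and the facets, have constant Jacobian, and decrease no distance. The restriction $\Phi$ of $\Psi^{-1}$ to the unit sphere is then the required map. These properties survive taking the product with the identity of $\R^{n+1-m}$, and the case $m\le1$ is trivial. So we may assume that both domains are simplices, and set $N=n+1$.

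Let $G,G'$ be the two Gram matrices. Then $b=G'-G$ has nonnegative entries and zero diagonal. For $s\in[0,1]$, the matrix $G_s=G+sb$ is the Gram matrix of a non-obtuse simplex, whose cone is $(Q,g_s)$ with $g_s=G_s^{-1}$. The tensor \eqref{eq:h0} of this cone is $-\dot g_s$. Let $\cA$ be the set of pairs $(s,X)$ such that $X$ is admissible on $(Q,g_s)$. By Theorem \ref{thm:field}, $\cA$ projects onto $[0,1]$.

\emph{Step 1: a measurable choice.} Let $(s,X)\in\cA$ and $H=\cL_Xg_s+\dot g_s$. Homogeneity and $H(x,x)=0$ give
\begin{equation}\label{eq:radial}
2g_s(X,x)+\dot g_s(x,x)=0 .
\end{equation}
The function $2\Div X=\tr H-\tr\dot g_s$ is constant. By \eqref{eq:radial} and the divergence theorem on the unit ball of $(Q,g_s)$, this constant is bounded independently of $(s,X)$. So $0\le H\le c_0g_s$ with a uniform $c_0$.

The estimate \eqref{eq:korn} is stable under small changes of the constant metric, so it holds uniformly in $s$. The conditions defining $\cA$ pass to uniform limits. Hence $\cA$ is compact in $[0,1]\times C^0(Q\cap\overline B_1;\R^N)$. By the selection theorem of Kuratowski and Ryll-Nardzewski \cite{KRN}, a compact subset of a product of two Polish spaces has a Borel section over its projection. Let $s\mapsto X_s$ be such a section of $\cA$, with associated tensors $H_s$.

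\emph{Step 2: the flow.} Extend $X_s$ to $\R^N$ by $X_s(y)=X_s(y_1^+,\dots,y_N^+)$. This field is Borel in $s$ and continuous in $y$, with uniform linear growth. By Carath\'eodory's theorem, $\dot y=X_s(y)$ has a solution on $[0,1]$ through any point at any time. The $i$-th component of $X_s$ vanishes where $y_i\le0$, so solutions which meet $Q$ stay in $Q$.

Let $p(s),q(s)$ be two solutions in $Q$, and let $w=p-q$. Then
\begin{equation}\label{eq:twopoint}
\frac d{ds}|w|_{g_s}^2=2g_s\big(X_s(p)-X_s(q),w\big)+\dot g_s(w,w).
\end{equation}
For a smooth field, the right side is the average of $H_s(w,w)$ over the segment from $q$ to $p$. Since $Q$ is convex, mollification and continuity give in general
\[
0\le\frac d{ds}|w|_{g_s}^2\le c_0|w|_{g_s}^2 .
\]
Thus solutions are unique in both time directions. The flow maps $\Psi_s:(Q,g_0)\to(Q,g_s)$ are bi-Lipschitz bijections which decrease no distance. They are $1$-homogeneous by uniqueness. They map each facet onto itself, since the equation can also be solved within that facet. They preserve the norm by \eqref{eq:radial}.

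The trajectories through a compact subset of $\mathring Q$ stay in a compact subset of $\mathring Q$. There the mollifications of $X_s$ have the same spatially constant divergence as $X_s$, and by uniqueness their flows converge uniformly to $\Psi_s$. By Liouville's formula, $\Psi_1$ multiplies Lebesgue measure by the constant $\exp\int_0^1\Div X_s\,ds$. So $\Psi=\Psi_1$ has all the stated properties.

\emph{Step 3: strictness.} Suppose that $\Omega$ is irreducible and $b\ne0$. Then $G_s$ has connected diagram for all $s<1$. Fix a ball $B$ with closure in $\mathring Q$, centered at a point of $\Omega$, and put $r_s=|x|_{g_s}$. Let $\cA_j\subset\cA$ be the compact set of pairs for which $H\ge j^{-1}(g_s-dr_s^2)$ on $B$. By Theorem \ref{thm:field}, the projections $J_1\subset J_2\subset\cdots$ of these sets cover $[0,1)$. In Step 1, use a Borel section of $\cA_j$ over $J_j\setminus J_{j-1}$, where $J_0=\emptyset$. Then $H_s\ge\delta(s)(g_s-dr_s^2)$ on $B$, for a positive Borel function $\delta$ on $[0,1)$.

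Choose a nonempty open set $U\subset\Omega$ and $s_0\in(0,1)$ such that, for $s\le s_0$, the set $\Psi_s(U)$ lies in $B$ and has spherical diameter at most $\pi/2$. For $p,q\in\Psi_s(U)$ and any point $x$ of the segment joining them,
\[
(g_s-dr_s^2)(p-q,p-q)=\frac{|p\wedge q|_{g_s}^2}{|x|_{g_s}^2}\ge\frac12|p-q|_{g_s}^2 .
\]
So for trajectories starting in $U$, the derivative \eqref{eq:twopoint} is at least $\frac12\delta(s)|w|^2_{g_s}$ when $s\le s_0$. Hence $\Phi$ has Lipschitz constant at most $\exp(-\frac14\int_0^{s_0}\delta)<1$ on $\Psi(U)$.
\end{proof}

\section{The implication $(T_n)\Rightarrow(E_n)$}

The inequality in the next proposition is an instance of Milman's contraction principle \cite{Milman}.

\begin{prop}\label{prop:E}
Assertion $(T_n)$ implies Assertion $(E_n)$.
\end{prop}

\begin{proof}
Put $J=|\Omega|/|\Omega'|$. Almost everywhere, the singular values of $d\Phi$ are at most $1$ and have product $J$, so they lie in $[J,1]$. Since $\Phi$ is bi-Lipschitz and preserves the facets, $u\mapsto u\circ\Phi$ is an isomorphism between the form domains of the two mixed problems. Since $\Phi$ preserves normalized volume, the Rayleigh quotients satisfy
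\[
J^2\mathcal R_\Omega(u)\le\mathcal R_{\Omega'}(u\circ\Phi)\le\mathcal R_\Omega(u).
\]
The min--max principle now gives \eqref{eq:main}.

Suppose that $\Omega$ is an irreducible simplex, that some $\theta_{ij}<\theta'_{ij}$, and that $\mu_k^I(\Omega)=\mu_k^I(\Omega')=\mu>0$. By min--max on $\Omega'$, there is a nonzero $u$ in the span of the first $k+1$ eigenfunctions of $\Omega$ with
\[
\mu\le\mathcal R_{\Omega'}(u\circ\Phi)\le\mathcal R_\Omega(u)\le\mu .
\]
Equality in the last step makes $u$ an eigenfunction with eigenvalue $\mu$. Since $\Phi$ is a strict contraction on an open set, equality in the middle step forces $\nabla u=0$ on an open set. There $u=-\mu^{-1}\Delta u=0$. By analyticity $u\equiv0$, a contradiction.
\end{proof}

\subsection{Explicit bounds and sharpness}

\begin{proof}[Proof of Corollary \ref{cor:coxeter}]
Let $\Omega'$ be a chamber of $W$, so that $\Omega\preceq\Omega'$. By reflection, the Neumann eigenfunctions of $\Omega'$ are the $W$-invariant spherical harmonics. By Chevalley's theorem \cite{Chevalley}, the invariant polynomials have Poincar\'e series $\prod_{i=0}^n(1-t^{d_i})^{-1}$. Each of them is uniquely a sum of powers of $|x|^2$ times invariant harmonic polynomials. Therefore
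\[
\sum_kt^{\gamma_k(\Omega')}=\prod_{i=1}^n(1-t^{d_i})^{-1}.
\]
Now apply $(E_n)$. For the equality case, note that the diagram of $\Omega$ contains that of $\Omega'$.
\end{proof}

To handle products of cones, we use the operator $-\Delta+x\cdot\nabla$ on $L^2(C,e^{-|x|^2/2}dx)$ with the Neumann condition. We call its spectrum the \emph{Gaussian spectrum} of $C$. Separation of variables, with Laguerre polynomials in $|x|^2/2$, shows that it consists of the numbers
\begin{equation}\label{eq:gaussian}
\gamma_k+2j,\qquad k,j\ge0,
\end{equation}
counted with multiplicity. For a line it is $\{0,1,2,\dots\}$, and for a half-line it is $\{0,2,4,\dots\}$. The Gaussian spectrum of a product consists of the sums of eigenvalues of the factors.

\begin{proof}[Proof of Corollary \ref{cor:Pn}]
The cone splits orthogonally as $C_1\times\dots\times C_c\times\R^l$, where each $C_i$ is a half-line or the cone over an irreducible simplex. In the second case, strict comparison with the right-angled simplex gives $\gamma_1>2$ for that factor. So in both cases the Gaussian spectrum of $C_i$ in $[0,2]$ consists of the simple eigenvalues $0$ and $2$.

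Hence the Gaussian spectrum of $C$ in $[0,2]$ consists of $0,1,2$, with multiplicities $1$, $l$ and $c+l(l+1)/2$. In \eqref{eq:gaussian}, one copy of $2$ is $\gamma_0+2$, and all the other values are exponents $\gamma_k$. This gives the stated multiplicities. Write points of $C$ as $(z_1,\dots,z_c,w)$. The coordinates $w_a$, and the harmonic linear combinations of the $|z_i|^2$ and $w_aw_{a'}$, satisfy the Neumann condition. By counting dimensions, they fill the two eigenspaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Propositions \ref{prop:T} and \ref{prop:E}, only the optimality of $\pi/2$ remains. For $0<\theta<\pi/2$ and small $\eps$, let $\Omega_{\theta,\eps}\subset S^2$ be the triangle with angles $\theta$, $\frac\pi2$, $\frac\pi2+\eps$. Place the vertex of angle $\theta$ at the north pole, and keep the two meridians through it fixed.

When $\eps=0$, the third side $F$ lies on the equator. By Corollary \ref{cor:Pn}, $\mu_1=6$ is then simple, with eigenfunction $u=3x_3^2-1$. We have $\int_{\Omega_{\theta,0}}u^2=4\theta/5$, and on $F$ we have $u^2=1$ and $\nabla u=0$. The area of $\Omega_{\theta,\eps}$ is $\theta+\eps$, so the outward normal velocity $V$ of $F$ at $\eps=0$ satisfies $\int_FV=1$.

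The triangles are images of $\Omega_{\theta,0}$ under an analytic family of projective maps, and $u$ is smooth up to the boundary. So Hadamard's formula applies:
\[
\frac d{d\eps}\Big|_{\eps=0}\mu_1(\Omega_{\theta,\eps})=\frac{\int_F(|\nabla u|^2-6u^2)V}{\int_{\Omega_{\theta,0}}u^2}=-\frac{15}{2\theta}.
\]
Fix $\theta<\theta'<\pi/2$. For all sufficiently small $\eps>0$ we conclude that
\[
\mu_1(\Omega_{\theta,\eps})<\mu_1(\Omega_{\theta',\eps})<6 .
\]
Thus the triangle with the smaller angles has the smaller eigenvalue, although no angle exceeds $\frac\pi2+\eps$. For $n>2$, multiply both cones by $[0,\infty)^{n-2}$. This adds only right angles. By \eqref{eq:gaussian}, it leaves the two exponents $\gamma_1<2$ unchanged.
\end{proof}

\end{document}
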